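# Average heights and the existence of order-invariant measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which causal sets carry an order-invariant measure and which carry a faithful one, a problem of Brightwell and Luczak. The criterion is stated in terms of average heights in finite down-sets. We also show that one measure reaches, almost surely, every element that any measure reaches with positive probability. When the Hasse diagram is a forest, the criterion reduces to the convergence of an explicit series. For general causal sets no Borel criterion exists.

## §0. Introduction

Let $P$ be a *causal set*, that is, a countably infinite poset in which all the sets $D(x)=\{y: y\le x\}$ are finite. A *stem* is a finite down-set. A *path* is a sequence $(x_1,x_2,\dots)$ of distinct elements such that every $X_n=\{x_1,\dots,x_n\}$ is a stem. A probability measure on paths is *order-invariant* if, given $X_n$, all linear extensions of $X_n$ are equally likely. It is *faithful* if almost every path contains every element of $P$. For $P=\mathbb N^2$ the paths are the infinite Young tableaux, and the order-invariant measures are the central measures of Vershik and Kerov [VK]; see [V] for other posets.

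Brightwell and Luczak [BL1, BL2] developed the general theory and asked for a description of the causal sets that carry an order-invariant measure, or a faithful one. Brightwell [B] had treated the case where each element is incomparable with boundedly many others. In [BL2], existence was proved when $P$ has no infinite antichain. Forests branching in one direction were also analysed there, and for downward-branching trees existence was shown to be equivalent to the convergence of a series.

Here we solve the existence problem for all causal sets. For a stem $I$ and $x\in I$, let $h_I(x)$ be the *average height* [W] of $x$, its mean position in a uniformly random linear extension of $I$. Put $h_I(x)=\infty$ for $x\notin I$. Write $y\gtrdot z$ if $y$ covers $z$. Call a sequence of stems $(I_n)$ *admissible* if $|I_n|\to\infty$ and, for each $z\in P$, the series
$$
\sum_{y\gtrdot z}\frac1{h_{I_n}(y)} \tag{0.1}
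$$
converges uniformly in $n$.

**Theorem 0.1.** *Let $R$ be the set of those $x\in P$ for which $h_{I_n}(x)$ is bounded along some admissible sequence, which may depend on $x$. Then $P$ carries an order-invariant measure if and only if $R\neq\varnothing$, and a faithful one if and only if $R=P$.*

See Theorems 2.1.1 and 2.2.1. For instance, suppose each element has finitely many upper covers. Then (0.1) imposes no restriction, and $x\in R$ means that
$$
H(x)=\liminf_{n\to\infty}\ \min_{|I|=n}h_I(x)<\infty. \tag{0.2}
$$
In general (0.1) cannot be dropped. If $P$ consists of one element $x$ below an infinite antichain, then $H(x)=1$, but there is no order-invariant measure.

The faithful part of Theorem 0.1 rests on the following fact.

**Theorem 0.2.** *If $P$ carries an order-invariant measure, then it carries one whose random path almost surely contains every element that occurs with positive probability under some order-invariant measure.*

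See Theorem 2.2.1. A mixture of measures does not achieve this, since it reaches the elements only with positive probability.

Call an infinite chain $z_0<z_1<\cdots$ *thin* if
$$
\sum_{k\ge1}\frac{|D(z_k)|-k}{k^2}<\infty. \tag{0.3}
$$

**Theorem 0.3.** *A causal set containing a thin chain carries an order-invariant measure. If every element is the first term of a thin chain, it carries a faithful one. Both conditions are also necessary when the Hasse diagram, as an undirected graph, is a forest.*

See Theorems 3.1.1 and 3.3.1. The forest may branch upward and downward at the same time, and its degrees may be infinite.

The general criterion asks for an infinite object, namely an admissible sequence. The last theorem shows that a quantifier of this kind is unavoidable. We view causal sets on $\mathbb N$ as points of $\{0,1\}^{\mathbb N\times\mathbb N}$.

**Theorem 0.4.** *The causal sets carrying an order-invariant measure form a complete analytic set, and so do those carrying a faithful one. No Borel set contains the second class and is contained in the first.*

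See §4.

The proofs place the elements of $P$ at real times, so that linear extensions become points of order polytopes [Sta]. Inequalities of FKG type then apply; their use for linear extensions goes back to Shepp [Sh]. A limit of uniform measures can fail to be order-invariant, because elements that escape to infinity may still push the remaining ones to earlier times. Condition (0.1) excludes this. For Theorem 0.2 we remove the effect by repeated resampling, in analogy with the construction of the greatest harmonic minorant in potential theory. The necessary conditions come from a flow on the Hasse diagram, whose finite version is implicit in [EHS].

We do not treat the companion question of [BL2] about uniqueness.

## §1. The general setting

### 1.1. Stems and paths

Let $e(I)$ be the number of linear extensions of a finite poset $I$. An *ordered stem* is a linear extension of a stem, written as a word. Under an order-invariant measure $\mu$, the probability that the path begins with a given ordering of a stem $I$ is a number $\varphi(I)$ depending only on $I$. This identifies the order-invariant measures with the functions $\varphi\ge0$ such that
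$$
\varphi(\varnothing)=1,\qquad \varphi(I)=\sum_{x\text{ minimal in }P\setminus I}\varphi(I\cup\{x\}). \tag{1.1.1}
$$
If $\pi,\pi'$ are orderings of the same stem, replacing the initial word $\pi$ by $\pi'$ is a measure-preserving bijection between the corresponding cylinders. We call it a *rearrangement*.

### 1.2. Reachable elements

Let $\operatorname{pos}(x)\in\{1,2,\dots,\infty\}$ be the position of $x$ in the path. Splitting according to the set of elements that precede $x$ gives
$$
\mu(\operatorname{pos}(x)<\infty)=\sum_{I}e(I)\,\varphi(I\cup\{x\}), \tag{1.2.1}
$$
where $I$ runs over the stems such that $x$ is minimal in $P\setminus I$. For the Young graph this is [OR, Theorem 1.8.3]. As in [OR], we call $x$ *partially reachable* for $\mu$ if (1.2.1) is positive, and *completely reachable* if it equals 1.

Let $R(P)$ be the set of elements that are partially reachable for some order-invariant measure. The event $\operatorname{pos}(x)<\infty$ is preserved by rearrangements, so conditioning on it preserves order-invariance. Hence each $x\in R(P)$ is completely reachable for some measure.

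**Lemma 1.2.1.** *Almost surely, every element of the path is followed, sooner or later, by a greater element.*

*Proof.* Let $A_k$ be the event that $x_k=y$ and no element greater than $y$ occurs. Interchanging $x_k$ and $x_{k+1}$ shows that $\mu(A_k)\le\mu(A_{k+1})$. The $A_k$ are disjoint, so they are all null. ∎

### 1.3. The flow of a measure

Let $b(y)$ be the probability that $y$ occurs and is immediately followed by a greater element.

**Lemma 1.3.1.** (i) *We have $\mu(x_n=y)\le b(y)$ for all $n$.*

(ii) *There is a random infinite saturated chain that contains each $y$ with probability $b(y)$. In particular, $\sum_{y\in A}b(y)\le1$ for every antichain $A$.*

*Proof.* For $z\gtrdot y$ let $f(y,z)$ be the probability that $z$ immediately follows $y$. Then $b(y)=\sum_{z\gtrdot y}f(y,z)$.

Consider the ordered stems whose last letter is their only letter greater than $y$. By Lemma 1.2.1, their cylinders partition the event $\operatorname{pos}(y)<\infty$, up to a null set. Group these words according to the word left after deleting $y$. All cylinders in a group have the same measure. Each group contains

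- exactly one word in which $y$ is next to last;
- at most one word in which $y$ has position $n$;
- exactly one word in which $y$ is first or immediately follows a smaller element.

This proves (i), and also
$$
b(y)=\mu(x_1=y)+\sum_{u\lessdot y}f(u,y). \tag{1.3.1}
$$

Start a Markov chain with the law of $x_1$, and let it move from $y$ to $z\gtrdot y$ with probability $f(y,z)/b(y)$. By (1.3.1) and induction on $|D(y)|$, it visits $y$ with probability $b(y)$. Thus it almost surely avoids the elements with $b(y)=0$, and it continues forever. ∎

We call this chain the *flow chain* of $\mu$.

### 1.4. Schedules

A *schedule* is a weakly order-preserving map $T:P\to[0,\infty]$. Schedules form a closed subset of the compact metrizable cube $[0,\infty]^P$. By a *law* we mean a probability measure on schedules.

Write $\sigma\preceq\sigma'$ if $\int g\,d\sigma\le\int g\,d\sigma'$ for all continuous increasing functions $g$ on the cube. This relation passes to weak limits. By Strassen's theorem [Str], it is equivalent to the existence of a coupling with $T\le T'$.

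Put $J_t=J_t(T)=\{x:T(x)<t\}$. A law is *tempered* if $\mathbb E|J_t|\le t$ for all $t>0$. Under such a law, almost surely, all $J_t$ are finite and $\inf T>0$. A law that dominates a tempered law is tempered. Weak limits of tempered laws are tempered, because $|J_t|$ is lower semicontinuous.

### 1.5. Order polytopes

A *ceiling* is a weakly order-preserving map $U:P\to(0,\infty]$ such that the set $I(U)=\{U<\infty\}$ is finite. Let $G_U$ be the following law: $T=\infty$ outside $I(U)$, and $T|_{I(U)}$ is uniform on the polytope of order-preserving maps with $0\le T\le U$.

If $U$ equals a constant $t$ on a stem $I$ and is infinite elsewhere, we write $G_{I,t}$. Under this law the finite values of $T$ are $|I|$ independent uniform points of $[0,t]$, assigned according to an independent uniform linear extension. For $I\ne\varnothing$ put $G_I=G_{I,|I|}$. This law is tempered, and
$$
\mathbb E_{G_I}T(y)=\frac{|I|}{|I|+1}\,h_I(y). \tag{1.5.1}
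$$

**Lemma 1.5.1.** *If $U\le V$, then $G_U\preceq G_V$.*

*Proof.* We use the following theorem [Pr; KR]. Let $f_1,f_2$ be probability densities on a finite product of totally ordered spaces, with respect to a product of $\sigma$-finite measures. If
$$
f_1(S)f_2(T)\le f_1(S\wedge T)f_2(S\vee T)
$$
for all $S,T$, then $f_1$ is stochastically smaller than $f_2$.

Take the space $[0,\infty]^{I(U)}$, with Lebesgue measure plus a unit mass at $\infty$ on each factor. The densities of $G_U$ and $G_V$ are constant on their defining sets and zero elsewhere. If $S$ lies in the first set and $T$ in the second, then $S\wedge T$ lies in the first and $S\vee T$ in the second. ∎

**Lemma 1.5.2.** *For $s>0$ we have $G_I(T(y)\le s)\le 4s/h_I(y)$.*

*Proof.* We may assume that the left side, say $p$, is positive. By the Brunn–Minkowski inequality, the function $r\mapsto G_I(T(y)>r)$ is log-concave. It equals 1 at $r=0$, so for $r\ge s$ it is at most $(1-p)^{r/s}\le e^{-pr/s}$. Integrating and using (1.5.1), we get $h_I(y)/2\le s+s/p\le 2s/p$. ∎

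### 1.6. Central laws

For a nonempty stem $J$, let $\partial J$ be the set of elements outside $J$ that cover an element of $J$. Consider the event
$$
B(J,t)=\{T<t\text{ on }J,\ \ T\ge t\text{ on }\partial J\}.
$$
On this event, $T\ge t$ at every element outside $J$ that lies above an element of $J$. Let $M_{J,t}$ be the Markov kernel that replaces $T|_J$ by a fresh sample from $G_{J,t}$ when $T\in B(J,t)$, and does nothing otherwise.

Call a tempered law *central* if it is $M_{J,t}$-invariant for all $J$ and all $t$ outside a countable set.

The law $G_I$ is $M_{J,t}$-invariant whenever $|I|\ge t$. Indeed, if $J\not\subset I$, then $B(J,t)$ does not occur. If $J\subset I$, then given the values outside $J$, the restriction $T|_J$ is uniform on a polytope. When $T\ge t$ on $\partial J$, this polytope contains the polytope of $G_{J,t}$.

**Lemma 1.6.1.** *Let $\sigma$ be a central law under which $\{T<\infty\}$ is almost surely nonempty. List the elements of this set in order of increasing $T$. The result is almost surely a path, and its distribution is order-invariant.*

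*Proof.* We use only values of $t$ outside the exceptional set. Conditionally on $J_t=J$, the restriction $T|_J$ is distributed as under $G_{J,t}$. Hence the finite values of $T$ are almost surely distinct.

For a nonempty stem $J$ and $s<t$, the probability that $\{T<\infty\}=J$ and $\max_JT<s$ is at most $(s/t)^{|J|}$. Letting $t\to\infty$, we see that $\{T<\infty\}$ is almost surely infinite. Since all $J_t$ are finite, the list is a path.

Let $\pi$ be an ordering of a stem $A$. The probability that the list begins with $\pi$ equals
$$
\lim_{t\to\infty}\sum_{J\supset A}\sigma(J_t=J)\,\frac{e(J\setminus A)}{e(J)},
$$
which depends only on $A$. ∎

**Lemma 1.6.2.** *Let tempered laws $\sigma_n$ converge weakly to $\sigma$. Assume that:*

(a) *for all $J$ and $t$, the law $\sigma_n$ is $M_{J,t}$-invariant for large $n$;*

(b) *for all $z\in P$ and $t,\varepsilon>0$ there is a finite set $F$ such that, for all $n$,*
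$$
\sigma_n\bigl(T(y)<t\text{ for some }y\gtrdot z,\ y\notin F\bigr)\le\varepsilon .
$$

*Then $\sigma$ is central.*

*Proof.* Take $t$ with $\sigma(T(x)=t)=0$ for all $x$; this excludes countably many values. Realize the laws by schedules with $T_n\to T$ almost surely.

By (b), and since $\sigma$ is tempered, we can replace $\partial J$ by a finite subset in the definition of $B(J,t)$ at the cost of an event of arbitrarily small probability. This holds uniformly for $T$ and all $T_n$. Therefore $\mathbf 1_{B(J,t)}(T_n)\to\mathbf 1_{B(J,t)}(T)$ in probability.

Apply $M_{J,t}$ to all these schedules, using the same fresh sample. The new $T_n$ converge in probability to the new $T$. Now (a) shows that $\sigma$ is invariant. ∎

### 1.7. Poissonization

Let $F$ be a stem and $T$ a schedule with $\inf T>0$. Define a ceiling by
$$
U_F^T(x)=\inf\{T(y):y>x,\ y\notin F\}\quad(x\in F),\qquad U_F^T=\infty\ \text{ outside }F.
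$$
Let $K_F$ be the kernel that keeps $T$ outside $F$ and resamples $T|_F$ from $G_{U_F^T}$.

Let $\mu$ be order-invariant and $0<c\le1$. Assign to $x_n$ the $n$th point of an independent Poisson process of rate $c$, and assign $\infty$ to the elements that do not occur. The resulting law $\rho$ is tempered. We call it the *Poissonization* of $\mu$ at rate $c$.

**Lemma 1.7.1.** *Under $\rho$ the following hold.*

(i) *Given $J_t=J$ and the values outside $J$, the restriction $T|_J$ is distributed as under $G_{J,t}$.*

(ii) *Given the values outside a stem $F$, the restriction $T|_F$ is distributed as under $G_{U_F^T}$. In particular, $K_F\rho=\rho$.*

*Proof.* (i) Given their number and all later points, the Poisson points before $t$ are uniform order statistics. Given $X_n=J$ and the rest of the path, the ordering of $J$ is uniform, by rearrangement.

(ii) Write $U=U_F^T$ and $F_0=I(U)$. Repeated use of Lemma 1.2.1 shows that almost surely $F_0=\{x\in F:T(x)<\infty\}$.

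Let $A_t$ be the event that $U<t$ on $F_0$. It is determined by the values outside $F$. On $A_t$ we have $J_t\cap F=F_0$, so these values also determine $J_t$. By (i), on $A_t$ the conditional distribution of $T|_{F_0}$ is uniform on the order-preserving maps bounded by $\min(U,t)=U$. Now let $t\to\infty$. ∎

## §2. The case of an arbitrary causal set

### 2.1. Average heights

**Theorem 2.1.1.** *An element $x$ belongs to $R(P)$ if and only if $h_{I_n}(x)$ is bounded along some admissible sequence. For any such sequence there is an order-invariant measure with*
$$
\mathbb E\operatorname{pos}(x)\le\liminf_n h_{I_n}(x). \tag{2.1.1}
$$

The proof uses one more estimate.

**Lemma 2.1.2.** *For every order-invariant measure and all $n,y$, we have $\mathbb E\,[1/h_{X_n}(y)]\le4b(y)$.*

*Proof.* Let $I$ be a stem containing $y$. Group its linear extensions according to the word left after deleting $y$, and let the groups have sizes $m_1,\dots,m_r$. In the $i$th group $y$ takes $m_i$ different positions, so its mean position there is at least $m_i/2$. By Cauchy–Schwarz,
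$$
h_I(y)\ge\frac{\sum m_i^2}{2\sum m_i}\ge\frac{e(I)}{2r}.
$$
Each group has exactly one member in which $y$ is last or is immediately followed by a greater element. So $r/e(I)$ is the probability of that event. Averaging over $I=X_n$ gives
$$
\mathbb E\,[1/h_{X_n}(y)]\le2\bigl(\mu(x_n=y)+b(y)\bigr),
$$
and Lemma 1.3.1(i) finishes the proof. ∎

*Proof of Theorem 2.1.1.* Let $(I_n)$ be admissible, with $h_{I_n}(x)$ bounded. Pass to a subsequence along which $h_{I_n}(x)$ tends to its lower limit and $G_{I_n}$ tends to a law $\sigma$. Hypothesis (a) of Lemma 1.6.2 holds because $|I_n|\to\infty$. Hypothesis (b) follows from Lemma 1.5.2 and admissibility. So $\sigma$ is central.

By (1.5.1) and lower semicontinuity, $\mathbb E_\sigma T(x)<\infty$. Lemma 1.6.1 now gives a measure for which $x$ is completely reachable. The position of $x$ equals $1+\#\{y:T(y)<T(x)\}$. This is a lower semicontinuous function of $T$, and (2.1.1) follows.

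Conversely, suppose $\mu(\operatorname{pos}(x)\le k)=p>0$. Let $I$ be a stem with at least $k$ elements. Under $G_I$, the $k$th smallest value of $T$ has mean less than $k$, so it is at most $2k$ with probability at least $1/2$. It is independent of the linear extension. Hence Lemma 1.5.2 gives
$$
\mathbb P\bigl(\operatorname{pos}(x)\le k\text{ in a uniform linear extension of }I\bigr)\le\frac{16k}{h_I(x)}. \tag{2.1.2}
$$
Put $\delta=p/(32k)$. For $n\ge k$, averaging (2.1.2) gives $\mathbb E[1/h_{X_n}(x)]\ge2\delta$. Since average heights are at least 1,
$$
\mu\bigl(h_{X_n}(x)\le1/\delta\bigr)\ge\delta. \tag{2.1.3}
$$

The upper covers of any element form an antichain. By Lemma 1.3.1(ii), we can therefore choose finite sets $F(z,j)$, for $z\in P$ and $j\ge1$, such that
$$
\sum_{z,j}4j\sum_{y\gtrdot z,\ y\notin F(z,j)}b(y)<\delta .
$$
By Lemma 2.1.2 and Markov's inequality, for each $n$ the event
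$$
\sum_{y\gtrdot z,\ y\notin F(z,j)}\frac1{h_{X_n}(y)}\le\frac1j\qquad\text{for all }z,j \tag{2.1.4}
$$
has probability greater than $1-\delta$. So for each $n\ge k$ some value $I_n$ of $X_n$ satisfies both (2.1.4) and $h_{I_n}(x)\le1/\delta$. The sequence $(I_n)$ is admissible. ∎

### 2.2. Simultaneous reachability

**Theorem 2.2.1.** *If $R(P)\neq\varnothing$, there is an order-invariant measure for which all elements of $R(P)$ are completely reachable.*

Call a tempered law $\sigma$ *rising* if $\sigma\preceq K_F\sigma$ for every stem $F$. We need three properties of the kernels $K_F$.

**Lemma 2.2.2.** (i) *For tempered laws, $\sigma\preceq\sigma'$ implies $K_F\sigma\preceq K_F\sigma'$.*

(ii) *A tempered mixture of laws $G_V$ is rising.*

(iii) *A weak limit of rising laws is rising.*

*Proof.* (i) If $T\le T'$, then $U_F^T\le U_F^{T'}$. Apply Lemma 1.5.1 to a monotone coupling.

(ii) Under $G_V$, given the values outside $F$, the restriction $T|_F$ is distributed as under $G_W$ with $W=\min(V,U_F^T)$. Since $W\le U_F^T$, Lemma 1.5.1 gives $G_V\preceq K_FG_V$. Now average over $V$.

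(iii) Let $g$ be continuous and increasing on the cube. Suppose $T_n\to T$, where all these schedules have positive infima. An infimum of coordinates is upper semicontinuous. So for every $\varepsilon>0$ we have $U_F^{T_n}\le(1+\varepsilon)U_F^T$ for large $n$.

Let $S$ have law $G_{U_F^T}$. By Lemma 1.5.1 and scaling, for such $n$,
$$
(K_Fg)(T_n)\le\mathbb E\,g\bigl((1+\varepsilon)S|_F,\ T_n|_{P\setminus F}\bigr).
$$
Letting $n\to\infty$ and then $\varepsilon\to0$, we get $\limsup_n(K_Fg)(T_n)\le(K_Fg)(T)$.

Now let rising laws $\sigma_n$ converge to $\sigma$, and realize the convergence almost surely. Fatou's lemma gives
$$
\int K_Fg\,d\sigma\ge\limsup_n\int K_Fg\,d\sigma_n\ge\lim_n\int g\,d\sigma_n=\int g\,d\sigma .\qquad∎
$$

*Proof of Theorem 2.2.1.* Enumerate $R(P)$ as $u_1,u_2,\dots$. Choose a measure $\mu_j$ for which $u_j$ is completely reachable. Let $\rho_j$ be its Poissonization at rate $2^{-j}$, and let $T_j$ be independent schedules with laws $\rho_j$.

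We first construct a rising law below all the $\rho_j$. Put
$$
I_n=\bigcup_{j\ge1}J_n(T_j),\qquad \sigma_n=\mathbb E\,[G_{I_n,n}].
$$
Since $\mathbb E|I_n|\le n$, the set $I_n$ is almost surely a stem and $\sigma_n$ is tempered. By Lemma 2.2.2(ii), $\sigma_n$ is rising.

Lemma 1.5.1 gives $\sigma_n\preceq\mathbb E[G_{J_n(T_j),n}]$. By Lemma 1.7.1(i), the right side is the law of $T_j$ with all values $\ge n$ replaced by $\infty$. This law tends to $\rho_j$. Hence any weak limit point $\sigma$ of $(\sigma_n)$ is rising and satisfies $\sigma\preceq\rho_j$ for all $j$.

Next take stems $F_1\subset F_2\subset\cdots$ with union $P$. By Lemmas 2.2.2(i) and 1.7.1(ii),
$$
\sigma\preceq K_{F_m}\sigma\preceq K_{F_m}\rho_j=\rho_j\qquad\text{for all }m,j. \tag{2.2.1}
$$
Let $\sigma'$ be a weak limit point of the tempered laws $K_{F_m}\sigma$. We check the hypotheses of Lemma 1.6.2 for these laws.

For (a), let $J\subset F_m$ and condition on the values outside $F_m$. If the resulting ceiling is infinite somewhere on $J$, then $B(J,t)$ does not occur. Otherwise, given all values outside $J$, the restriction $T|_J$ is uniform on a polytope. This polytope contains that of $G_{J,t}$ whenever $T\ge t$ on $\partial J$. So $K_{F_m}\sigma$ is $M_{J,t}$-invariant.

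For (b), the first inequality in (2.2.1) gives
$$
(K_{F_m}\sigma)(J_t\not\subset F)\le\sigma(J_t\not\subset F),
$$
and the right side tends to 0 as the finite set $F$ increases to $P$.

Thus $\sigma'$ is central. By (2.2.1), $\sigma'\preceq\rho_j$, so $T(u_j)<\infty$ almost surely under $\sigma'$, for every $j$. Lemma 1.6.1 gives the required measure. ∎

This proves Theorem 0.2. Together with Theorem 2.1.1 it proves Theorem 0.1.

### 2.3. Finitely many upper covers

**Corollary 2.3.1.** *Suppose each element has finitely many upper covers. Then $R(P)=\{x:H(x)<\infty\}$, with $H$ as in (0.2). For $x\in R(P)$,*
$$
H(x)=\min_\mu\mathbb E_\mu\operatorname{pos}(x),
$$
*the minimum being taken over all order-invariant measures.*

*Proof.* Every sequence of stems with $|I_n|\to\infty$ is admissible. So Theorem 2.1.1 gives the first claim, and also a measure with $\mathbb E\operatorname{pos}(x)\le H(x)$.

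Conversely, if $\mathbb E_\mu\operatorname{pos}(x)<\infty$, then for large $n$
$$
\min_{|I|=n}h_I(x)\le\mathbb E_\mu[h_{X_n}(x)\mid x\in X_n]=\mathbb E_\mu[\operatorname{pos}(x)\mid\operatorname{pos}(x)\le n].
$$
Let $n\to\infty$. ∎

## §3. The forest case

The results of 3.1 and 3.2 hold for every causal set. The forest hypothesis enters in 3.3.

### 3.1. Thin chains

**Theorem 3.1.1.** *For every thin chain there is an order-invariant measure for which all terms of the chain are completely reachable.*

We begin with an estimate for polytopes having both upper and lower bounds.

**Lemma 3.1.2.** *Let $E$ be a finite poset and $t>0$. Let $U:E\to[2t,\infty)$ be weakly order-preserving, and let $L:E\to[0,\infty)$ be arbitrary. Let $T$ be uniform on the polytope of order-preserving maps with $L\le T\le U$, assumed to have positive volume. Then*
$$
\mathbb E\,\#\{y:T(y)<t\}\le2t\sum_{y\in E}\frac1{U(y)}.
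$$

*Proof.* Let $0\le r<r+\delta\le t$. Condition on the set $\{T<r\}$ and the values on it. The other coordinates are then uniform on the polytope of order-preserving maps with $\max(L,r)\le T\le U$. On this polytope consider the map
$$
T(y)\longmapsto r+\delta+\Bigl(1-\frac{\delta}{U(y)-r}\Bigr)\bigl(T(y)-r\bigr).
$$
It preserves the order constraints, because $U$ is order-preserving. It decreases no coordinate, and the new $T(y)$ lies in $[r+\delta,U(y)]$. Its Jacobian is at least $1-2\delta\sum 1/U(y)$.

Therefore $T$ has a value in $[r,r+\delta)$ with probability at most $2\delta\sum1/U(y)$. Sum this over a partition of $[0,t)$ into intervals of length $\delta$. The values of $T$ are almost surely distinct, so letting $\delta\to0$ and applying Fatou's lemma gives the claim. ∎

*Proof of Theorem 3.1.1.* Let $z_0<z_1<\cdots$ be thin. Let $E$ consist of the elements of $\bigcup_k D(z_k)$ that are not on the chain. For $y\in E$ put $m(y)=\min\{k:y<z_k\}$, and let $E_j=\{y\in E:m(y)\ge j\}$. Exactly $|D(z_k)|-k-1$ elements of $E$ have $m(y)\le k$. Hence (0.3) is equivalent to
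$$
\sum_{y\in E_1}\frac1{m(y)}<\infty. \tag{3.1.1}
$$

Put $I_n=D(z_n)$ and $\sigma_n=G_{I_n}$. We claim that for $j\ge1$ and $t>0$,
$$
\mathbb E_{\sigma_n}|J_t\cap E_j|\le\sum_{y\in E_j}\min\Bigl(1,\frac{2t}{m(y)}\Bigr). \tag{3.1.2}
$$

To see this, condition on the values on the chain. For $y\in E_j\cap I_n$ put $U(y)=T(z_{m(y)})$, and let $E'$ be the set of those $y$ for which $U(y)\ge2t$. Any element of $I_n\setminus E'$ lying above an element of $E'$ is on the chain. So Lemma 3.1.2 applies to $E'$ once we condition on all values outside $E'$. Counting each other element of $E_j\cap I_n$ as 1, we bound the conditional expectation of $|J_t\cap E_j|$ by $\sum_y\min(1,2t/U(y))$.

The value $T(z_m)$ is at least the $(m+1)$st smallest of $|I_n|$ independent uniform points of $[0,|I_n|]$. By the beta integral, the reciprocal of that order statistic has mean $1/m$. Jensen's inequality now gives (3.1.2).

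We also have $\sigma_n(T(z_k)<t)\le t/(k+1)$, since this event implies $|J_t|\ge k+1$. Combining this with (3.1.1) and (3.1.2), we see that $\sup_n\sigma_n(J_t\not\subset F)$ is arbitrarily small for a suitable finite set $F$. By Lemma 1.6.2, any weak limit point $\sigma$ of $(\sigma_n)$ is central.

Finally, if $T(z_k)\ge t$, then $|J_t|\le k+|D(z_0)|+|J_t\cap E_1|$. When $|I_n|\ge t$, the variable $|J_t|$ is binomial with mean $t$. The inequalities of Chebyshev and Markov give
$$
\sigma_n(T(z_k)\ge t)\le\frac4t+\frac2t\Bigl(k+|D(z_0)|+\sum_{y\in E_1}\min\Bigl(1,\frac{2t}{m(y)}\Bigr)\Bigr).
$$
By (3.1.1) and dominated convergence, the right side tends to 0 as $t\to\infty$. Hence $T(z_k)<\infty$ almost surely under $\sigma$, for each $k$. Lemma 1.6.1 completes the proof. ∎

### 3.2. An upper bound for the flow

**Lemma 3.2.1.** *Let $\mu$ be order-invariant, $z\in P$, and $A\subset D(z)$ a stem. Then*
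$$
b(z)\,\frac{|A|}{|D(z)|}\le\mu(x_1\in A). \tag{3.2.1}
$$

*Proof.* Put $d=|D(z)|$ and $a=|A|$; we may assume $a\ge1$. Let $\rho$ be the Poissonization of $\mu$ at rate 1, and put $\beta=\inf_{y>z}T(y)$.

Condition on the values outside $D(z)$, and suppose $\beta<\infty$. By Lemma 1.7.1(ii), $T|_{D(z)}$ is distributed as under $G_U$, where $U\le\beta$ on $D(z)$. For $\varepsilon>0$ put $q=\max(0,1-\varepsilon/\beta)$.

Multiplication by $q$ maps the polytope of $G_U$ into itself. Hence the conditional probability that $\beta-T(z)<\varepsilon$ is at most $1-q^d$. By Lemma 1.5.1 we have $G_U\preceq G_{A,\beta}$. Hence the conditional probability that $\min_AT<\varepsilon$ is at least $1-q^a$. Since $(1-q^d)/d\le(1-q^a)/a$, we obtain
$$
\frac ad\,\rho\bigl(\beta<\infty,\ \beta-T(z)<\varepsilon\bigr)\le\rho\bigl(\min\nolimits_AT<\varepsilon\bigr).
$$

The probability on the left is at least $b(z)(1-e^{-\varepsilon})$, because the Poisson gaps are independent of the path. The probability on the right is at most $\varepsilon\,\mu(x_1\in A)+\varepsilon^2$. Divide by $\varepsilon$ and let $\varepsilon\to0$. ∎

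### 3.3. The series criterion

**Theorem 3.3.1.** *Suppose the undirected Hasse diagram of $P$ is a forest. Then $x\in R(P)$ if and only if $x$ is the first term of a thin chain.*

*Proof.* Sufficiency is Theorem 3.1.1. For necessity, let $x$ be partially reachable for $\mu$. Then $b(x)>0$ by Lemma 1.3.1(i).

The elements $z\ge x$ span a subtree of the Hasse diagram. Since there are no cycles, each $z>x$ has exactly one lower cover $z^-$ in this subtree, and the sets $D(u)$ with $u\lessdot z$ are pairwise disjoint. Therefore
$$
A(z)=\bigcup_{u\lessdot z,\ u\ne z^-}D(u)
$$
is a stem with $|D(z)|-|D(z^-)|-1$ elements. For every element of $A(z)$, the nearest vertex of the subtree is $z$. So the sets $A(z)$ are pairwise disjoint, and Lemma 3.2.1 gives
$$
\sum_{z>x}b(z)\,\frac{|A(z)|}{|D(z)|}\le1.
$$

The left side is the expected sum of $|A(z)|/|D(z)|$ over the elements $z>x$ of the flow chain. That chain contains $x$ with positive probability. Hence there is a chain $x=z_0\lessdot z_1\lessdot\cdots$ with
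$$
\sum_{k\ge1}\frac{a_k}{d_k}<\infty,\qquad\text{where } d_k=|D(z_k)|,\quad a_k=d_k-d_{k-1}-1.
$$
By Kronecker's lemma, $d_k-k-d_0=a_1+\dots+a_k=o(d_k)$. Thus $d_k\sim k$ and $\sum a_k/k<\infty$. Interchanging the order of summation gives (0.3). ∎

Theorem 0.3 follows from Theorems 3.1.1, 3.3.1 and 2.2.1.

## §4. Borel criteria

### 4.1. A causal set built from a tree

Let $\Theta$ be an infinite tree of finite sequences of natural numbers, with its root at depth 0. Fix an enumeration of all finite sequences in which each sequence comes after its proper prefixes. Use it to list the nodes of $\Theta$ as $p_1,p_2,\dots$. Then $p_i$ has depth less than $i$.

For each $i$ take a new element $q_i$ and a set $L_i$ of $4^i$ new elements. Let $P(\Theta)$ be the poset generated by the following relations:

- each node of $\Theta$ is below its children;
- $p_i<q_i$, and $\ell<q_i$ for all $\ell\in L_i$;
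- $q_i$ is below every node of depth $16^i$.

These relations have no cycles. Indeed, give a node its depth as its level, give $q_i$ the level $16^i-\frac12$, and give the elements of $L_i$ the level $-1$. Every generating relation raises the level.

The set $W_i=\bigcup_{j\le i}(\{p_j,q_j\}\cup L_j)$ is a down-set with at most $2\cdot4^i$ elements. Hence $P(\Theta)$ is a causal set.

**Proposition 4.1.1.** *If $\Theta$ has an infinite branch, then $P(\Theta)$ carries a faithful order-invariant measure. Otherwise it carries no order-invariant measure.*

*Proof.* Let $z_0<z_1<\cdots$ be an infinite branch, with $z_k$ of depth $k$. Then $D(z_k)$ is contained in the union of $\{z_0,\dots,z_k\}$ and the sets $W_i$ with $16^i\le k$. So $|D(z_k)|\le k+1+2\sqrt k$, and the branch is thin. Every element of $P(\Theta)$ lies below some $z_k$. Therefore the measure of Theorem 3.1.1 is faithful.

Conversely, let $\mu$ be an order-invariant measure on $P(\Theta)$. Apply Lemma 3.2.1 with $z=q_i$ and $A=L_i$. Since $D(q_i)\subset W_i$, we get
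$$
\sum_i b(q_i)\le2\sum_i\mu(x_1\in L_i)\le2.
$$
So the flow chain almost surely contains only finitely many $q_i$. The elements of the sets $L_i$ are minimal, so from some point on the chain consists of nodes of $\Theta$. A covering relation between two nodes must be a generating relation, hence a relation between parent and child. Thus $\Theta$ has an infinite branch. ∎

### 4.2. Proof of Theorem 0.4

The relations (1.1.1) are Borel conditions on the pair $(P,\varphi)$. So is the requirement that the sum (1.2.1) equal 1 for every $x$. Both classes in the theorem are therefore projections of Borel sets, and hence analytic.

The trees with an infinite branch form a complete analytic set, which is not Borel [K, §27.A]. The underlying set of $P(\Theta)$ can be identified with $\mathbb N$ independently of $\Theta$, and then the map $\Theta\mapsto P(\Theta)$ is Borel. Extend it by sending the countably many finite trees to an infinite antichain, which carries no order-invariant measure by Lemma 1.2.1.

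By Proposition 4.1.1, any set that contains the faithful class and is contained in the larger class pulls back to the set of trees with an infinite branch. So no such set is Borel, and both classes are complete analytic with respect to Borel reductions. ∎
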